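# Knight shift in "underdoped" and "overdoped" compounds: uniqueness and optimal accuracy of the density of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a temperature-independent density of states (DOS) from the Knight shift at fixed carrier number. The known Mellin inversion keeps the chemical potential fixed and restores only the part of the DOS symmetric about it. We prove that the shifts of two differently doped compounds, on any temperature interval, determine the whole of a peak or gap on a flat background. For a finite band one compound suffices, at all but countably many fillings. An error $\varepsilon$ in the data leaves an error of exact order $1/\ln(1/\varepsilon)$ in the DOS. This holds for every pair of dopings in the first case and for almost every filling in the second. The shift at any other doping is then predicted with a power-law error.

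---

Several descriptions of the normal state of the cuprates trace the temperature dependence of their thermodynamic and NMR properties to a structure in a temperature-independent DOS. The candidates include a van Hove peak [1,2], a gap at the Fermi level [3–5], and a combination of the two [6].

The standard test is YBa$_2$Cu$_3$O$_{7-\delta}$. In the underdoped compound the Knight shift $K$ and the oxygen relaxation rate $(T_1T)^{-1}$ grow with temperature [7]. In the overdoped compound they are nearly constant.

Aristov and Yashenkin [1] described both compounds by one asymmetric peak and two values of the chemical potential $\mu$. They also inverted the relation between $K(T)$ and the DOS $\rho$ by a regularized Mellin transform. That procedure assumes constant $\mu$, returns only $\rho(\mu+x)+\rho(\mu-x)$, and has no error estimate. The asymmetry on which their explanation rests had to be taken from photoemission.

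The later analyses [3–6] also start from an assumed shape. Closed-form inversions of Fermi integrals [8] and sharp stability estimates for the truncated Laplace transform [9] concern linear problems. At fixed carrier number the problem is nonlinear, since $\mu(T)$ depends on the unknown DOS. We know of no earlier uniqueness or stability theorem for it.

Here we prove both, and show that the rate of stability cannot be improved. Within this description the Knight shift itself fixes the asymmetry of the DOS, the relaxation rate, and the behavior at all other dopings.

The idea is the following. The difference of two candidate DOS obeys an exact linear equation. Its leading terms involve the points $\mu\pm i\pi T$, and the equation is governed by the map taking one point to the other. On a flat background this map is close to a reflection, and two compounds supply two different centers. In a finite band it is conjugate to a rotation, whose angle is set by the filling. We use expansions in $1/T$ only through analytic continuation, so the model need hold only at the measured temperatures.

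*Knight shift.* Put $k_B=1$, $\beta=1/T$, $\alpha=\beta\mu$ and $F(u)=(1+e^{-u})^{-1}$. The spin shift is proportional to

$$\chi=\beta\int F'(\alpha-\beta x)\,d\rho(x),\qquad F'(u)=\frac1{4\cosh^2(u/2)} .\tag{1}$$

We allow $\rho$ to be a nonnegative measure, and consider two classes.

In the *flat-background* class, $d\rho=dx+dv$. Here $v$ is a signed measure on $[-1,1]$ with total variation at most $V$, where $V>0$. The DOS is thus in units of the background, and the energy is in units of the half-width of the feature. This covers gaps, and also the peak of Ref. [1] once its tail is cut off. Counting carriers from the background filled up to $x=0$, the condition on $\alpha$ is

$$\Phi(\beta,\alpha)\equiv\frac\alpha\beta+\int F(\alpha-\beta x)\,dv(x)=N .\tag{2}$$

In the *finite-band* class, $\rho$ is a probability measure on $[-1,1]$ with zero mean, which fixes the origin of energy. The condition is

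$$\Phi(\beta,\alpha)\equiv\int F(\alpha-\beta x)\,d\rho(x)=n,\qquad 0<n<1 .\tag{3}$$

In both classes $T\chi=\partial_\alpha\Phi$.

We measure errors by

$$d(\rho_1,\rho_2)=\sup\Big\{\int_{-1}^1 f\,d(\rho_1-\rho_2):\ |f|\le1,\ |f'|\le1\Big\}.$$

For a finite band this is the Wasserstein distance. Fix $0<T_-<T_+$. Call two DOS of a class *$\varepsilon$-compatible* if their susceptibilities differ by at most $\varepsilon$ on $[T_-,T_+]$ for each measured compound. Let $\Omega(\varepsilon)$ be the supremum of $d$ over such pairs.

Below, $C$ and $\gamma$ are positive constants that may change from line to line. They depend only on $T_\pm$, $V$ and the measured carrier numbers. The word "fixed" and the symbol $O(\cdot)$ carry the same uniformity.

**Theorem 1.** *Let two compounds share a flat-background DOS and have any known carrier numbers $N_{\rm I}<N_{\rm II}$. Their susceptibilities on $[T_-,T_+]$ determine $\rho$. For small $\varepsilon$,*

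$$\frac1{C\ln(1/\varepsilon)}\le\Omega(\varepsilon)\le\frac C{\ln(1/\varepsilon)} .\tag{4}$$

*Moreover, at every carrier number and every $T\ge T_-$, two $\varepsilon$-compatible DOS give*

$$|\chi_1-\chi_2|\le C\varepsilon^\gamma .\tag{5}$$

One compound is not enough in this class. With $v_0=\int dv$, reflecting $v$ and $\mu$ about the energy $N-v_0/2$ preserves both (1) and (2).

For a finite band, define the following polynomials, where the braces are Stirling numbers of the second kind:

$$P_k(n)=\sum_{j=2}^k(j-1)\,j!\left\{{k\atop j}\right\}(-n)^{j-2},\qquad k\ge2 .\tag{6}$$

**Theorem 2.** *Let one compound have a finite-band DOS and a known filling $n$.*

*(i) If $P_k(n)\ne0$ for all $k\ge2$, then $\chi$ on $[T_-,T_+]$ determines $\rho$. The condition excludes only countably many algebraic $n$, and it holds for every rational $n$ with odd denominator. If only $K=K_0+A\chi/(1-U\chi)$ is measured, with unknown constants $K_0$, $A\ne0$ and $U$, then these constants are determined along with $\rho$.*

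*(ii) For almost every $n$, the estimates (4) and (5) hold.*

Some restriction on $n$ is necessary: at $n=1/2$, the spectra $\rho(x)$ and $\rho(-x)$ give the same $\chi$.

*The linear equation.* We first continue the data to complex $\beta$. Take $\mu$ as the unknown in (2), and $\alpha$ as the unknown in (3). For $0\le\beta\le1/T_-$ the solutions obey

$$|\mu-N|\le V\quad\text{and}\quad|\alpha-\alpha_0|\le\beta,\qquad \alpha_0=\ln\frac n{1-n},$$

respectively. The derivative of $\Phi$ with respect to the unknown has a fixed positive lower bound. In (2), the background states at $x>1$ alone contribute $F(\beta(\mu-1))$. In (3), the derivative is at least $F'(|\alpha_0|+2/T_-)$.

The function $F$ is holomorphic with $|F|\le1$ for $|{\rm Im}\,u|\le\pi/2$. Rouché's theorem therefore continues the solution to a disc of fixed radius about each such $\beta$. These continuations agree on the real axis. So the solution and $\chi$ are holomorphic and uniformly bounded in a fixed neighborhood of $[0,1/T_-]$.

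For two DOS of one class, put

$$\sigma=\rho_1-\rho_2,\qquad s_k=\int x^k\,d\sigma,\qquad g(\beta)=T(\chi_1-\chi_2).$$

Since $\chi_1=\chi_2$ at $\beta=0$, the function $g$ is also holomorphic and uniformly bounded. For an $\varepsilon$-compatible pair, $|g|\le T_+\varepsilon$ on $[1/T_+,1/T_-]$. The two-constants theorem [10] then gives, on a fixed small disc,

$$\eta\equiv\max_{|\beta|\le r_0}|g|\le C\varepsilon^\gamma .\tag{7}$$

With two compounds, $\eta$ denotes the larger of the two maxima.

Let $p$ and $q$ be the averages of $\partial_\alpha\Phi_2$ and $\partial_\alpha^2\Phi_2$ over the segment from $\alpha_2$ to $\alpha_1$. Subtracting the constraints, and then the susceptibilities, gives

$$0=\int F(\alpha_1-\beta x)\,d\sigma+p\,(\alpha_1-\alpha_2),\qquad g=\int F'(\alpha_1-\beta x)\,d\sigma+q\,(\alpha_1-\alpha_2).$$

Writing $\alpha=\alpha_1$ and $c=q/p$, we obtain the exact relation

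$$g(\beta)=\int\big[F'(\alpha-\beta x)-c(\beta)F(\alpha-\beta x)\big]\,d\sigma(x).\tag{8}$$

For real $\beta>0$ we have $|c|\le1$, because $|F''|\le F'$ and $\rho_2\ge0$. For $r_0$ small, $c$ is holomorphic and uniformly bounded in $|\beta|\le r_0$.

Expanding (8) in $x$ gives

$$g=\sum_{k\ge0}s_k\beta^kE_k(\beta),\qquad E_k=\frac{(-1)^k}{k!}\big[F^{(k+1)}(\alpha)-cF^{(k)}(\alpha)\big].\tag{9}$$

The partial-fraction expansion of $F$ yields, for $k\ge1$,

$$E_k=-\sum_{m\in\mathbb Z}\big[(k+1)a_m^{-k-2}+c\,a_m^{-k-1}\big],\qquad a_m=\alpha+i\pi(2m+1).\tag{10}$$

The main task is to prove that

$$|s_k|\le C^{k+1}\eta\qquad\text{for all }k.\tag{11}$$

*Two compounds.* On a flat background $p=1/\beta+O(1)$, and $q=O(\beta)$ because $F''(0)=0$. Hence

$$c=O(\beta^2),\qquad \mu=\mu_\infty+\kappa\beta+O(\beta^2).$$

Here $\kappa$ is real and bounded, and $\mu_\infty=N-v_0/2$, with $v_0$ referring to $\rho_1$. The two values of $\mu_\infty$ differ by $\Delta=N_{\rm II}-N_{\rm I}>0$.

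We start with the low moments. From (9),

$$E_k(0)=\frac{(-1)^k}{k!}F^{(k+1)}(0),\qquad E_k'(0)=\frac{(-1)^k}{k!}\,\mu_\infty F^{(k+2)}(0).$$

The odd derivatives of $F$ at zero are all nonzero, and the even ones of order at least two vanish.

For even $j$, the coefficient of $\beta^j$ in (9) expresses $s_j$ through $g$ and the lower moments. For odd $j$, take the coefficient of $\beta^{j+1}$ and subtract the equations of the two compounds. Then $s_{j+1}$ cancels, while $s_j$ has the nonzero coefficient $-\Delta F^{(j+2)}(0)/j!$. Induction and Cauchy's inequalities give, for every $J$,

$$|s_k|\le C_J\eta\qquad(k<J).\tag{12}$$

Setting $\eta=0$ proves uniqueness, since a compactly supported measure is determined by its moments.

To treat the remaining moments together, let $G(w)=\sum_{k\ge J}s_kw^{-k-1}$ with $J\ge1$. This series converges for $|w|>1$. By (9), (10) and (12), each compound gives

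$$\Big|\sum_m\big[G'(w_m)-\beta c\,G(w_m)\big]\Big|\le C_J\eta,\qquad w_m=\mu(\beta)+\frac{i\pi(2m+1)}\beta ,\tag{13}$$

for $0<|\beta|\le r_0$.

Let $x_0$ be the midpoint of the two values of $\mu_\infty$, and write $\xi=w-x_0$ and $\xi_m=w_m-x_0$. Choose a large fixed $Y$, independent of $J$, and let $M$ be the maximum of $|G'|$ on $|\xi|=Y$. The maximum principle, followed by integration along rays, gives for $|\xi|\ge Y$

$$|G'|\le M\Big(\frac Y{|\xi|}\Big)^{J+2},\qquad |G|\le\frac{MY}{J+1}\Big(\frac Y{|\xi|}\Big)^{J+1}.\tag{14}$$

Take a point $w$ at which $M$ is attained, and use the compound whose center $\mu_\infty$ is farther from it. Suppose ${\rm Re}\,\xi\ge0$, so that this is compound I. The other case is symmetric.

The function $1/w_0(\beta)$ is invertible on a fixed disc about $\beta=0$. So we can solve $w_0(\beta)=w$, with $\beta=i\pi/\xi+O(Y^{-2})$. Since $w_{-1}=2\mu(\beta)-w$,

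$$\xi_{-1}=-(\xi+\Delta)+\frac{2i\pi\kappa}\xi+O(Y^{-2}),$$

$$|\xi_{-1}|^2=Y^2+2\Delta\,{\rm Re}\,\xi+\Delta^2-4\pi\kappa\,{\rm Re}(i\bar\xi/\xi)+O(1/Y).$$

Now $|{\rm Re}(i\bar\xi/\xi)|\le2\,{\rm Re}\,\xi/Y$. Hence $|\xi_{-1}|^2\ge Y^2+\Delta^2/2$ if $Y$ is large. For $m\ne0,-1$ we have $|\xi_m|\ge\frac23|2m+1|Y\ge2Y$.

Isolating $G'(w_0)$ in (13) and applying (14) to all other terms, we find

$$M\le C_J\eta+M\Big[\Big(1+\frac{\Delta^2}{2Y^2}\Big)^{-J/2}+C2^{-J}+\frac CJ\Big],$$

with $C$ independent of $J$. Fix $J$ so that the bracket is at most $1/2$. Then $M\le C\eta$. Cauchy's inequalities on $|w|=Y+|x_0|$, together with (12), prove (11).

The same argument covers two known, constant chemical potentials, for which $c=\kappa=0$. Theorem 1 therefore also holds in the ensemble mainly used in Ref. [1].

*One compound.* In a finite band $s_0=s_1=0$, $\alpha(0)=\alpha_0$ and $c(0)=1-2n$. Put $\nu=n(1-n)$. Expanding

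$$F(\alpha_0+t)-n=\nu\,\frac{e^t-1}{1+n(e^t-1)}$$

in $t$ gives

$$F^{(k)}(\alpha_0)=\nu Q_k(n),\qquad Q_k=\sum_{j=1}^k j!\left\{{k\atop j}\right\}(-n)^{j-1}.$$

Since $d/d\alpha_0=\nu\,d/dn$, we have $F^{(k+1)}-(1-2n)F^{(k)}=\nu^2Q_k'=-\nu^2P_k$ at $\alpha_0$. Therefore

$$E_k(0)=\frac{(-1)^{k+1}}{k!}\,\nu^2P_k(n).\tag{15}$$

If $g\equiv0$ and $s_k$ is the first nonzero moment, (9) forces $P_k(n)=0$. This proves uniqueness under the stated condition.

It also shows that the moments $m_k$ of $\rho$ can be read off successively from the Taylor coefficients of $T\chi$. The first terms are

$$T\chi=\nu-\nu^2m_2\beta^2+\nu^2(1-2n)\,m_3\beta^3+O(\beta^4).$$

Each $P_k$ is a nonzero integer polynomial, so the excluded fillings are algebraic. The constant term of $P_k/2$ is the odd number $2^{k-1}-1$. Its other coefficients are even, because $(j-1)j!/2$ is even for $j\ge3$. If $n$ has an odd denominator $l$, then $l^{k-2}P_k(n)/2$ is an odd integer, and so is nonzero.

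The function $K_0+A\chi/(1-U\chi)$ is meromorphic near $[0,1/T_-]$, and hence is determined there by the data. Its expansion is

$$K_0+A\nu\beta+AU\nu^2\beta^2+O(\beta^3).$$

This gives $K_0$, $A$ and $U$, and then $\chi$. Part (i) is proved.

For part (ii), write $\alpha_0+i\pi=Re^{i\theta}$ with $0<\theta<\pi$, and define $D_k$ by

$$E_k(0)=-2(k+1)R^{-k-2}D_k .$$

We show in the next section that, for almost every $n$,

$$|\sin l\theta|\ge\frac1{Cl^2}\quad(l\ge1),\qquad \prod_{k=2}^j\Big(1+\frac1{|D_k|}\Big)\le C^j\quad(j\ge2).\tag{16}$$

Fix such an $n$. With $S(z)=\sum_{k\ge2}s_kz^k$ and $z_m=\beta/a_m$, Eqs. (9) and (10) read

$$g=\mathcal LS\equiv-\sum_m\big[a_m^{-2}(S+zS')(z_m)+c\,a_m^{-1}S(z_m)\big].$$

The map $h=z_{-1}\circ z_0^{-1}$ is univalent on a fixed disc, with $h(0)=0$ and $h'(0)=\lambda=e^{2i\theta}$.

We use Siegel's theorem in its uniform form [11]. Let $h(z)=\lambda z+\dots$ be univalent in $|z|<r_1$, and let $\lambda$ satisfy the first condition in (16). Then there is a univalent $\varphi(\zeta)=\zeta+\dots$, with values in that disc, such that

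$$h(\varphi(\zeta))=\varphi(\lambda\zeta).$$

It is defined on a disc whose radius depends only on $\lambda$ and $r_1$. By Koebe's theorem, $\varphi^{-1}$ is defined on a fixed disc as well.

Substitute $\beta(\zeta)=z_0^{-1}(\varphi(\zeta))=Re^{i\theta}\zeta+\dots$, and put $\psi_m(\zeta)=\varphi^{-1}(z_m(\beta(\zeta)))$. Then $\psi_0=\zeta$ and $\psi_{-1}=\lambda\zeta$ exactly. For the other $m$, uniformly,

$$\psi_m=\zeta\,\frac{a_0(0)}{a_m(0)}\,(1+O(\zeta)),\qquad \Big|\frac{a_0(0)}{a_m(0)}\Big|\le\frac R{|\alpha_0+3i\pi|}<1 .$$

On a fixed small disc $|\zeta|\le r$, every $\psi_m$ thus obeys both $|\psi_m|\le|\zeta|$ and $|\psi_m|\le C|\zeta|/|2m+1|$.

Expand $S=\sum_{k\ge2}t_kS_k$ with $S_k=(\varphi^{-1})^k$. Then $S_k(z_m)=\psi_m^k$, and $|zS_k'|\le Ck|S_k|$ near zero. Consequently, for $|\zeta|\le r$,

$$(\mathcal LS_k)(\beta(\zeta))=\zeta^ke_k(\zeta),\qquad |e_k|\le C(k+1),\qquad |e_k(0)|=\frac{2(k+1)}{R^2}|D_k| .$$

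The change of variable has removed any exponential growth of $e_k$ with $k$.

Compare the coefficients of $\zeta^j$ in $g=\sum_kt_k\zeta^ke_k$. With $y_k=(k+1)|t_k|r^k$, Cauchy's inequalities give

$$|D_j|\,y_j\le C\Big(\eta+\sum_{k<j}y_k\Big).$$

By induction and (16),

$$\eta+\sum_{k\le j}y_k\le\eta\prod_{k=2}^j\Big(1+\frac C{|D_k|}\Big)\le C^j\eta .$$

Hence $|S\circ\varphi|\le C\eta$ on a fixed smaller disc, and so $|S|\le C\eta$ on a fixed disc. This proves (11).

*Small denominators.* The first condition in (16) holds for almost every $\theta$ by the Borel–Cantelli lemma. The change of variable $n\leftrightarrow\theta$ preserves null sets. The second condition concerns a product of the type studied by Hardy and Littlewood [12], and we prove it directly.

The terms $m=0,-1$ of (10) give

$$D_k=\cos(k+2)\theta+\frac{(1-2n)R}{k+1}\cos(k+1)\theta+\dots$$

The omitted terms and their $\theta$-derivatives are exponentially small in $k$, uniformly on compact subintervals of $(0,\pi)$. On such a subinterval, $D_k-\cos(k+2)\theta$ is $O(1/k)$ and has derivative $O(1)$.

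For large $k$, the inequality $|D_k|\le k^{-2}$ forces $|\cos(k+2)\theta|\le1/2$. The latter holds on at most $k+2$ intervals, and $|dD_k/d\theta|\ge k/2$ on each. So the set where $|D_k|\le k^{-2}$ has measure $O(k^{-2})$. Also, each $D_k$ has only finitely many zeros, by (15). For almost every $\theta$, Borel–Cantelli therefore gives

$$|D_k|\ge\frac1{Ck^2}\qquad(k\ge2).\tag{17}$$

Next we count the indices $k\le j$ with $|D_k|\le\delta$. Those above $\sqrt j$ satisfy $|\cos(k+2)\theta|\le\delta'$, where $\delta'=\delta+Cj^{-1/2}$. Any two of them obey $|\sin(k-k')\theta|\le2\delta'$, and so are at least $(C\delta')^{-1/2}$ apart. The total count is thus at most

$$C\big(j\delta^{1/2}+j^{3/4}\big).$$

Set $\delta=e^{-t}$ and integrate over $t>0$. By (17) the count vanishes for $t>C+2\ln j$. Hence

$$\sum_{k=2}^j\max\Big(0,\ln\frac1{|D_k|}\Big)\le Cj+Cj^{3/4}(1+\ln j)\le Cj .$$

This proves (16).

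*Accuracy of the reconstruction.* We now derive (4) and (5) from (11), for both classes. The passage from moments to $d$, and the use of moment-matched pairs for a lower bound, follow Kong and Valiant [13].

A polynomial of degree $L$ bounded by $C$ on $[-1,1]$ has coefficients whose absolute values sum to at most $C^{L+1}$. By Jackson's theorem [14], every test function in the definition of $d$ lies within $C/L$ of such a polynomial. Therefore

$$d(\rho_1,\rho_2)\le \frac CL+C^{L+1}\eta .$$

Take $L$ to be a small multiple of $\ln(1/\varepsilon)$ and use (7). This gives the upper bound in (4).

For any carrier number and any $T\ge T_-$, the kernel in (8) is holomorphic in $x$ and bounded by an absolute constant for $|{\rm Im}\,x|\le T_-$. By Bernstein's theorem [14], polynomials of degree $L$ approximate it on $[-1,1]$ to within $C\tau^L$, with a fixed $\tau<1$. Thus

$$|\chi_1-\chi_2|\le C\tau^L+C^{L+1}\eta ,$$

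and the same choice of $L$ gives (5).

For the lower bound, put $x=\cos t$ and take, for $L\ge4$,

$$\rho_\pm(x)=\frac2\pi\sqrt{1-x^2}\,(1\pm\cos Lt).$$

These are bounded probability densities of zero mean, whose moments agree up to order $L-3$. By (8) and Bernstein's theorem, their susceptibilities differ by at most $C\tau^L$.

The function $f=\sin^2t\,\cos(Lt)/(2L)$ satisfies $|f|\le1$ and $|df/dx|\le1$. It gives

$$d(\rho_+,\rho_-)\ge\frac2{\pi L}\int_0^\pi\sin^4t\,\cos^2Lt\,dt=\frac3{8L}.$$

A choice of $L$ of order $\ln(1/\varepsilon)$ makes the pair $\varepsilon$-compatible, and proves the lower bound in (4). On a flat background we use $v=V\rho_\pm$. Both theorems are now proved.

*The nuclear spin-lattice relaxation rate.* With the approximations of Ref. [1], namely no interaction and a momentum-independent form factor,

$$(T_1T)^{-1}\propto\beta\int\rho^2(x)\,F'(\alpha-\beta x)\,dx .$$

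Suppose the DOS has a locally square-integrable density. Under the hypotheses of either uniqueness statement, the Knight shift determines both $\rho$ and $\alpha(\beta)$. It therefore determines the relaxation rate at every temperature and doping, up to the constant prefactor. In this description the oxygen and yttrium rates have no adjustable shape left, and so provide a test of the model.

In summary, the Knight shifts of an underdoped and an overdoped compound determine the entire common peak or gap, including its asymmetry. In a finite band a single curve does so at generic filling. The optimal error is logarithmic for the DOS, while other Knight-shift curves are predicted with a power-law error.

These are statements about the rigid-DOS model. We have fitted no data, and we do not claim that the model holds in the cuprates. Theorem 1 needs a DOS common to both compounds, so a doping-dependent gap [3–5] falls only under Theorem 2. The constants have not been evaluated. In Theorem 2 they should be large when the band is much wider than $T_+$, since one then approaches the mirror ambiguity of the flat background. Uniqueness at the zeros of $P_k$ other than $n=1/2$ remains open.
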